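\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\pth}[2]{\langle #1,#2\rangle}
\title{Equal cost shares and committee voting\\with several public goods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study how a group can choose the levels of several public goods and cover their cost exactly when preferences are private information. For one public good, the strategy-proof rules that treat equals equally were identified by Serizawa (1999). We characterize them, up to the resolution of ties, for any number of public goods, any compact set of feasible levels, and any continuous cost function. Every such rule divides the cost equally. This holds on every domain of continuous increasing preferences that contains one smooth quasi-linear family. When all continuous, increasing, strictly convex preferences can be reported, the decision is made by a system of committees that uses only each agent's best project in the range. Anonymous rules are quota votes on a tree of projects. The tree lies on a straight line when costs are linear, but it can bend or branch when marginal costs increase. The proofs replace reports one at a time and determine what one agent can attain against the others.
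\end{abstract}

\section{Introduction}\label{sec:intro}

Can payments help a group decide truthfully how much of several public goods to provide? For a single public good with a convex cost, the answer is known. \citet{serizawa99} shows that a strategy-proof rule which balances the budget and treats equals equally must split the cost equally and settle the level by a vote. Public budgets usually finance more than one good. To our knowledge, no characterization has been available for that case.

We consider an economy with one private good and any finite number of public goods. The feasible levels form a compact set, which may be finite, and the cost function is continuous. Each agent cares about the public goods and her own private consumption. A rule chooses the levels and the individual payments, which must add up to the cost.

The problem does not reduce to the known theory of multidimensional voting. Payments are part of the outcome, and an agent may be able to shift costs among the others while her own bundle stays fixed. Even if payments are prescribed, the theorems of \citet{zhou91} and \citet{bj94} concern satiated preferences that can take any convex shape. Here preferences are increasing, and the rankings they induce on the feasible projects depend on the curvature of the cost. This difference changes the conclusion.

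Our first theorem determines the payments. Strategy-proofness and equal treatment of equals force equal cost shares at every profile. The domain need only contain the quasi-linear preferences with exponential valuations. The theorem therefore applies to smooth quasi-linear preferences as well as to preferences with income effects.

Our second theorem determines the public decision on the classical domain of continuous, increasing, strictly convex preferences. Say that a project is between two others if it offers at least as much of every good, including the private good, as some mixture of the two. This relation organizes the range into paths leading away from any chosen root. Each project has a committee, and the rule moves away from the root for as long as the committees agree. Three explicit conditions on the committees are necessary and sufficient.

Our third theorem treats anonymous rules. Their range is a tree and their committees are quotas. With linear costs the tree lies on a line, as in voting with satiated preferences. With increasing marginal costs it may follow a curve or offer a choice among specialized programs. If participation must be voluntary, the rule provides the largest project that lies on everyone's path from the status quo.

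The proofs use unilateral comparisons throughout. For the payments, we move agents one at a time to a common report that insists on the current public decision. Each keeps her bundle in the limit, and equal treatment and the budget account for the remaining payments. For the decision, we show that every set of projects attainable by one agent has a single point of entry from each outside project. These entry points generate the votes.

The characterization is exact at every profile at which each agent has a unique best project in the range. At other profiles the rule acts on one best project of each agent, and any fixed way of choosing it is permitted. We do not classify tie-breaking that depends on the reports of others.

\subsection{Related literature}\label{sec:lit}

The closest work is \citet{serizawa99}. For one public good, he characterizes the strategy-proof and budget-balanced rules under equal treatment with a convex cost, under anonymity, and under equal treatment with individual rationality. Theorems~\ref{thm:committees} and~\ref{thm:anonymous} and Corollary~\ref{cor:ir} answer these three questions for several public goods. The conservative rule in Corollary~\ref{cor:ir} goes back, for one good, to \citet{moulin94}. See also \citet{serizawa96}, \citet{ohseto97}, and \citet{debohseto99}. \citet{greenlaffont79} and \citet{walker80} study the conflict between efficient decisions and a balanced budget. We make no efficiency assumption.

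For public goods without payments, \citet{zhou91} and \citet{bj94} show that, with satiated convex preferences, a nondictatorial rule has a range of dimension at most one. \citet{moreno99} obtains dictatorship results for increasing preferences that need not be convex; see also \citet{morenomoscoso13}. \citet{chenwang26} prove dictatorship for linear preferences on the whole boundary of a strictly convex body. Our preferences are both increasing and convex, and the range is not prescribed.

Several techniques come from earlier work. In the induction of Section~\ref{sec:payments}, incentives identify some shares, and equal treatment and the budget identify the others. Inductions of this kind are used for the division of a private good by \citet{ching94} and \citet{chen26}. Option sets are due to \citet{bp90}, and our two-agent argument follows their use by Zhou and by Barber\`a and Jackson. The notion of a gate is that of \citet{dress87}, with our betweenness in place of a metric. Representations by committees appear in \citet{bsz91}, \citet{bgs93}, and \citet{np07}. Rules on a given line or tree are studied by \citet{moulin80}, \citet{danilov94}, and \citet{sv02}. Here the tree is a consequence of the axioms.

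\section{The provision problem}\label{sec:model}

Let $N=\{1,\ldots,n\}$, with $n\geq2$. There are $k\geq1$ public goods and one private good, of which each agent owns $\omega>0$ units. The feasible levels of the public goods form a nonempty compact set $Y\subseteq\R^k_+$. The cost function $c:Y\to[0,n\omega]$ is continuous. An \emph{allocation} is a list $(y;x_1,\ldots,x_n)\in Y\times\R^n_+$ satisfying
\begin{equation}\label{eq:budget}
 \sum_{i\in N}x_i=n\omega-c(y).
\end{equation}
Agent $i$ consumes the bundle $(y,x_i)$. Fix a box $Z=[0,M]^{k+1}$ containing every feasible bundle. Inequalities between vectors are coordinatewise, and $z$ \emph{dominates} $z'$ if $z\geq z'$. We write $|d|$ for the $\ell_1$ norm of $d$, and $d^+$ and $d^-$ for its positive and negative parts.

A preference $R$ is a continuous weak order on $\R^{k+1}_+$, with strict part $P$. It is \emph{increasing} if $z\geq z'$ and $z\neq z'$ imply $z\,P\,z'$. It is \emph{classical} if it is increasing and strictly convex. Let $\cR$ be the set of classical preferences. A \emph{classical utility} is a continuous, strictly increasing, strictly quasi-concave function, and we identify it with the preference it represents. Let $\cE\subset\cR$ consist of the preferences represented by
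\[
 x-\sum_{\ell=1}^k\alpha_\ell\exp(-\beta y_\ell),
 \qquad \alpha_1,\ldots,\alpha_k,\beta>0.
\]

A \emph{rule} $F$ on a domain $\cD$ assigns an allocation to every profile in $\cD^n$. Budget balance is thus part of the definition. Write $F_i(R)$ for agent $i$'s bundle. The rule is \emph{strategy-proof} if
\[
 F_i(R_i,R_{-i})\ R_i\ F_i(R_i',R_{-i})
\]
for all $i$, $R_i$, $R_i'$, and $R_{-i}$. It satisfies \emph{equal treatment} if $R_i=R_j$ implies $F_i(R)=F_j(R)$. It is \emph{anonymous} if permuting the reports permutes the bundles in the same way. Anonymity implies equal treatment.

A \emph{project} is a bundle $(y,\omega-c(y)/n)$ with $y\in Y$. The rule \emph{shares costs equally} if all agents receive the same project at every profile. We then denote this project by $f(R)$ and call the image of $f$ the \emph{range}.

A \emph{top} of a preference on $A\subseteq Z$ is a best element of $A$. A unique top is called a \emph{peak}. A nonempty set $A$ is \emph{admissible} if every classical preference has a top on $A$ and every point of $A$ is the peak of some classical preference. No point of an admissible set dominates another. For a finite set this condition is also sufficient, by Lemma~\ref{lem:kink} below.

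Let $A$ be admissible. The points \emph{between} $p,r\in A$ form the set
\[
 [p,r]=\{s\in A:\ s\geq\lambda p+(1-\lambda)r
 \text{ for some }\lambda\in[0,1]\}.
\]
Given $s\in A$, join two points $p,r\in A\setminus\{s\}$ by an edge if $s\notin[p,r]$. The connected components of this graph are the \emph{branches at $s$}. Write $B_s(p)$ for the one containing $p$. The point $s$ \emph{separates} two points that lie in different branches at $s$. The \emph{path} $\pth pr$ consists of $p$, $r$, and the points that separate them, so $\pth pr\subseteq[p,r]$. We call $A$ a \emph{tree} if the three paths determined by any three of its points have a point in common.

For an illustration, take three agents, two public goods, and $c(y)=y_1^2+y_2^2$. Consider the projects with levels $(0,0)$, $(1,1)$, $(2,0)$, and $(0,2)$. The balanced project $(1,1)$ dominates the midpoint of any two of the others. These four projects therefore form a tree with three branches at $(1,1)$. By Theorem~\ref{thm:anonymous}, the following rule is strategy-proof: provide a project if two agents name it, and provide the balanced project otherwise. With the same cost, all coordinates of the project with levels $(t,\sqrt t)$ are concave in $t$. These projects, for $1\leq t\leq4$, form a tree without branching, and the median rule along this parabola is strategy-proof. Neither range lies on a line.

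To describe rules in general, fix a \emph{root} $o\in A$ and write $s\preceq p$ if $s\in\pth op$. Lemma~\ref{lem:order} shows that $\preceq$ is a partial order. It also shows that any two points have a greatest lower bound $s\wedge t$ and that every nonempty chain with an upper bound has a supremum.

A \emph{committee} is a family of subsets of $N$ that contains $N$, excludes $\varnothing$, and is closed under supersets. A \emph{committee system} assigns a committee $\cW(s)$ to each $s\in A\setminus\{o\}$, subject to three conditions.
\begin{itemize}
\item[(C1)] If $z$ is the supremum of a nonempty chain $C\subseteq A\setminus\{o\}$, then $\cW(z)=\bigcap_{s\in C}\cW(s)$.
\item[(C2)] If $s$ and $t$ are incomparable, every coalition in $\cW(s)$ meets every coalition in $\cW(t)$.
\item[(C3)] If $s\wedge t\notin\pth st$, there is an $r$ with $s\wedge t\prec r\preceq s$ such that $\cW(r)$ contains a singleton.
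\end{itemize}
Condition (C1) implies that $\cW(t)\subseteq\cW(s)$ whenever $s\preceq t$. Condition (C2) prevents two competing projects from both winning. Condition (C3) gives the choice to one agent wherever the range fails to be a tree.

At a profile $p\in A^n$, agent $i$ \emph{supports} $s$ if $s\preceq p_i$. The point $s$ is \emph{accepted} if $s=o$ or the set of its supporters belongs to $\cW(s)$. Lemma~\ref{lem:system} shows that there is a greatest accepted point, which we denote by $g(p)$. A rule is \emph{based on} the system if it shares costs equally and, at every profile $R$,
\[
 f(R)=g(p_1,\ldots,p_n)
 \qquad\text{for some tops $p_i$ of $R_i$ on $A$.}
\]
It has \emph{fixed tie-breaking} if $p_i=\tau(R_i)$ for one function $\tau$ that selects a top of each preference.

\section{Characterization}\label{sec:results}

\begin{theorem}\label{thm:shares}
Let $\cD$ be any set of increasing preferences that contains $\cE$. Every strategy-proof rule on $\cD^n$ that satisfies equal treatment shares costs equally.
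\end{theorem}

The theorem needs no convexity of preferences, costs, or feasible levels. It also excludes any influence of one agent on how the others divide the cost of a given project.

\begin{theorem}\label{thm:committees}
Every strategy-proof rule on $\cR^n$ that satisfies equal treatment has an admissible range $A$ of projects. For each choice of root, it is based on a committee system on $A$. Conversely, every committee system on an admissible set $A$ of projects, with fixed tie-breaking, defines a strategy-proof rule that satisfies equal treatment and has range $A$.
\end{theorem}

\begin{corollary}\label{cor:dictator}
Let a strategy-proof rule on $\cR^n$ satisfy equal treatment. Suppose its range has at least three points and remains connected when any one point is removed. Then one fixed agent always obtains one of her tops on the range. This applies when $Y$ is convex of dimension at least two and every $y\in Y$ is provided at some profile.
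\end{corollary}

\begin{proof}
Branches are open in the range by Lemma~\ref{lem:branches}, so there is only one branch at each point. Every path then consists of its endpoints. Any two distinct points $s,t$ other than the root are incomparable, and $s\wedge t=o\notin\pth st$. By (C3), each $\cW(s)$ contains a singleton. By (C2), this singleton is the same for all $s$, and its member $d$ belongs to every winning coalition. Hence $g(p)=p_d$. In the case described last, the range is homeomorphic to $Y$.
\end{proof}

On a tree, (C3) is vacuous. A \emph{quota system} on a rooted tree is a committee system with $\cW(s)=\{S:|S|\geq q(s)\}$, where $q(s)\in\{1,\ldots,n\}$. Conditions (C1) and (C2) become
\[
 q(\sup C)=\max_{s\in C}q(s),
 \qquad
 q(s)+q(t)>n\quad\text{for incomparable }s,t.
\]

\begin{theorem}\label{thm:anonymous}
The range of an anonymous strategy-proof rule on $\cR^n$ is a tree of projects. For each choice of root, the rule is based on a quota system. Conversely, every quota system on a tree of projects, with fixed tie-breaking, defines an anonymous strategy-proof rule.
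\end{theorem}

For the next result, suppose that $0\in Y$, $c(0)=0$, and $c(y)\geq\gamma|y|$ for some $\gamma>0$. A rule is \emph{individually rational} if every agent always weakly prefers her bundle to the status quo $o=(0,\omega)$. The \emph{conservative system} on a tree rooted at $o$ has $q\equiv n$, so it selects $p_1\wedge\cdots\wedge p_n$.

\begin{corollary}\label{cor:ir}
Every strategy-proof and individually rational rule on $\cR^n$ that satisfies equal treatment is based on the conservative system on a tree of projects rooted at the status quo. Conversely, each such system with fixed tie-breaking has these three properties.
\end{corollary}

\begin{proof}
For $\theta<\min\{1,\gamma/n\}$, the utility $\kappa_{o,\theta}$ of Lemma~\ref{lem:kink} ranks $o$ strictly above every other project. The outcome is therefore $o$ whenever someone reports it. In particular $o$ is in the range, and we take it as the root. Let a coalition $S\neq N$ report a preference with peak $s\neq o$, and let the others report $\kappa_{o,\theta}$. The outcome is $o$, so $S\notin\cW(s)$. Thus $\cW(s)=\{N\}$ for every $s$. With fixed tie-breaking this system defines an anonymous strategy-proof rule, and its range is a tree by Theorem~\ref{thm:anonymous}.

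Conversely, the conservative outcome lies in $[p_i,o]$ for every $i$. Lemma~\ref{lem:between}(a) shows that agent $i$ weakly prefers it to $o$. Theorem~\ref{thm:anonymous} gives the other two properties.
\end{proof}

The cost function determines which trees can occur.

\begin{corollary}\label{cor:shape}
Let $A$ be the range of an anonymous strategy-proof rule on $\cR^n$. Suppose that either
\begin{itemize}
\item[(a)] $c$ is linear with positive coefficients, or
\item[(b)] $A$ is connected and $c$ is the restriction of a function that is differentiable near $Y$ with positive partial derivatives.
\end{itemize}
Then $A$ can be linearly ordered so that each project separates the earlier projects from the later ones. In case \textup{(a)}, $A$ lies on a straight line.
\end{corollary}

The proof is in Appendix~\ref{app:shape}. In both cases the rule is a generalized median voter scheme along the order. The four-project example shows that connectedness is needed in (b), and the parabola shows that the range need not be straight.

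\section{How equal treatment determines the payments}\label{sec:payments}

We prove Theorem~\ref{thm:shares}. Fix a profile $R$, and let $y$ be its public decision. For each positive integer $m$, put
\[
 D_m(y')=\frac1m\sum_{\ell=1}^k
 \Bigl(1-\exp\bigl(-m^2(y'_\ell-y_\ell)\bigr)\Bigr).
\]
The utility $x+D_m(y')$ represents a preference $E^m\in\cE$. We have $D_m(y)=0$ and $D_m\leq k/m$. Moreover, if $y^m\to y'$ and $D_m(y^m)$ is bounded below, then $y'\geq y$. An agent reporting $E^m$ pays almost nothing to exceed $y$ and a great deal to avoid falling short of it.

For $S\subseteq N$, let $(y^{m,S};x^{m,S})$ be the allocation when the members of $S$ report $E^m$ and every other agent $i$ reports $R_i$. Pass to a subsequence along which all $2^n$ allocations converge, and write $(y^S;x^S)$ for the limits.

\begin{claim}\label{cl:switch}
For every $S\subseteq N$, we have $y^S=y$ and $D_m(y^{m,S})\to0$. For every $i\in S$, we have $x_i^S=x_i^{S\setminus\{i\}}$.
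\end{claim}

\begin{proof}
We induct on $|S|$. For $S=\varnothing$, the public decision is $y$ for every $m$. Now let $i\in S$ and $T=S\setminus\{i\}$. Strategy-proofness at $E^m$ and at $R_i$ gives
\begin{gather}
 x_i^{m,S}+D_m(y^{m,S})\geq x_i^{m,T}+D_m(y^{m,T}),\label{eq:forward}\\
 (y^{m,T},x_i^{m,T})\ R_i\ (y^{m,S},x_i^{m,S}).\label{eq:backward}
\end{gather}
The right side of \eqref{eq:forward} tends to $x_i^T$ by the induction hypothesis. Since $D_m\leq k/m$, it follows that $x_i^S\geq x_i^T$. Since private consumption is bounded, $D_m(y^{m,S})$ is bounded below, so $y^S\geq y$. Taking limits in \eqref{eq:backward} gives $(y,x_i^T)\,R_i\,(y^S,x_i^S)$. The second bundle dominates the first and $R_i$ is increasing, so the two are equal. Returning to \eqref{eq:forward}, we obtain $\liminf D_m(y^{m,S})\geq0$. Hence $D_m(y^{m,S})\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shares}]
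Put $\bar x=\omega-c(y)/n$. By Claim~\ref{cl:switch}, the budget equation, and continuity of $c$,
\[
 \sum_{i\in N}x_i^S=n\bar x\qquad\text{for every }S.
\]
We show by downward induction on $|S|$ that $x_i^S=\bar x$ for all $i$. An agent $i\notin S$ has $x_i^S=x_i^{S\cup\{i\}}=\bar x$, by Claim~\ref{cl:switch} and the induction hypothesis. There is no such agent when $S=N$. The members of $S$ make identical reports, so equal treatment gives them a common consumption. The displayed equation makes it $\bar x$. The case $S=\varnothing$ is the assertion at $R$.
\end{proof}

\section{Identifying the public decision}\label{sec:decision}

By Theorem~\ref{thm:shares}, it remains to study strategy-proof maps $f:\cR^n\to Z$, for which all agents consume $f(R)$. All preferences in this section are classical.

\subsection{Attainable projects}\label{subsec:attainable}

Say that $R'$ \emph{sharpens} $R$ at $w\in Z$ if every $z\in Z\setminus\{w\}$ with $z\,R'\,w$ satisfies $z\,P\,w$. This is a strict monotonic transformation in the sense of Maskin. If the outcome is $w$ and one agent replaces her report by a sharpening at $w$, the outcome stays at $w$. Indeed, strategy-proofness at the two reports gives $z\,R'\,w$ and $w\,R\,z$ for the new outcome $z$.

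For $\theta>0$, let $K_\theta=\{d\in\R^{k+1}:|d^-|\leq\theta|d^+|\}$. The next three lemmas supply the preferences that we need. They are proved in Appendix~\ref{app:preferences}.

\begin{lemma}\label{lem:kink}
Let $w\in Z$.
\begin{itemize}
\item[(a)] For each $\theta\in(0,1]$, there is a strictly concave classical utility $\kappa_{w,\theta}$ with $\kappa_{w,\theta}(w)=0$ such that $\kappa_{w,\theta}(z)\geq0$ implies $z-w\in K_\theta$.
\item[(b)] For each $R\in\cR$, there is a $\theta>0$ such that $z\,P\,w$ whenever $z\in Z\setminus\{w\}$ and $z-w\in K_\theta$.
\end{itemize}
In particular, $\kappa_{w,\theta}$ sharpens $R$ at $w$ for all sufficiently small $\theta$.
\end{lemma}

\begin{lemma}\label{lem:promote}
Let $A$ be admissible and $a\in A$.
\begin{itemize}
\item[(a)] If $u$ is a classical utility and $t<u(a)$, there is a classical utility $\tilde u$ with peak $a$ on $A$ such that $\min\{\tilde u,t\}=\min\{u,t\}$ on $Z$.
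\item[(b)] If $R\in\cR$, $w\in A$, and either $a\,P\,w$ or $a=w$, then some preference with peak $a$ on $A$ sharpens $R$ at $w$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:between}
Let $A$ be admissible and $a,b,z\in A$.
\begin{itemize}
\item[(a)] If $b\in[a,z]$ and $a\,R\,z$, then $b\,R\,z$. If also $a\,P\,z$ and $b\neq z$, then $b\,P\,z$.
\item[(b)] If $b\notin[a,z]$, some preference with peak $a$ on $A$ has $z\,P\,b$.
\item[(c)] If $b\in[a,z]$ and $z\in[a,b]$, then $b=z$.
\end{itemize}
\end{lemma}

The following observation holds for any positive number of agents. We will also apply it after fixing some of the reports.

\begin{lemma}\label{lem:range}
Let $f$ be strategy-proof with range $A$. For every $R\in\cR$, the outcome $f(R,\ldots,R)$ is a top of $R$ on $A$. The set $A$ is admissible, and each of its points is attained at a unanimous profile.
\end{lemma}

\begin{proof}
Start at any profile and move the agents one at a time to $R$. Each move weakly improves the outcome according to $R$. This proves the first statement.

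Let $a=f(R_1,\ldots,R_n)$. By Lemma~\ref{lem:kink}, one preference $R$ sharpens every $R_i$ at $a$. Successive replacements give $f(R,\ldots,R)=a$, so $a$ is a top of $R$ on $A$. Any preference that sharpens $R$ at $a$ has peak $a$ on $A$.
\end{proof}

An agent's \emph{option set} consists of the outcomes she can attain while the other reports are fixed. Her truthful outcome is a top on this set. Every option set $O$ is closed in the range $A$. To see this, let $w\in A$ be a limit of points of $O$, and take a preference with peak $w$ on $A$. By continuity its top on $O$ is at least as good as $w$, and hence equals $w$.

\subsection{Gates}\label{subsec:gates}

A subset $O$ of an admissible set $A$ is \emph{gated} in $A$ if each $p\in A$ has a point $\pi(p)\in O$ such that
\[
 \pi(p)\in[p,z]\qquad\text{for every }z\in O.
\]
We call $\pi(p)$ the \emph{gate} of $p$. It is unique by Lemma~\ref{lem:between}(c), and it equals $p$ when $p\in O$. By Lemma~\ref{lem:between}(a), every preference with peak $p$ on $A$ has peak $\pi(p)$ on $O$.

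\begin{lemma}\label{lem:two}
Let $h:\cR^2\to Z$ be strategy-proof with range $A$. If $R_1$ has a peak on $A$, then $O(R_1)=\{h(R_1,R_2):R_2\in\cR\}$ is gated in $A$.
\end{lemma}

\begin{proof}
We first show that $O(R_1)$ depends only on the peak. Let $R_1$ and $R_1'$ both have peak $a$, and let $w\in O(R_1)$. Lemma~\ref{lem:range} gives $a\in O(R_1')$, so assume $w\neq a$. By Lemma~\ref{lem:promote}(b), there is a utility $u$ with peak $a$ that sharpens $R_1$ at $w$. Normalize it so that $u(w)=0<u(a)$.

For $\varepsilon>0$, apply Lemma~\ref{lem:promote}(a) to $u$, the point $w$, and the level $-\varepsilon$. This gives a preference $R_2^\varepsilon$ with peak $w$ such that every $z\in Z$ with $z\,R_2^\varepsilon\,a$ has $u(z)\geq-\varepsilon$. Since $w\in O(R_1)$, we have $h(R_1,R_2^\varepsilon)=w$. Put $z_\varepsilon=h(R_1',R_2^\varepsilon)$. Agent~1 can report $R_1'$, and agent~2 can obtain $a$ against $R_1'$. Therefore
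\[
 w\ R_1\ z_\varepsilon
 \qquad\text{and}\qquad
 u(z_\varepsilon)\geq-\varepsilon.
\]
Any limit point $z\in Z$ as $\varepsilon\to0$ satisfies $w\,R_1\,z$ and $u(z)\geq0$. Because $u$ sharpens $R_1$ at $w$, this forces $z=w$. The option set $O(R_1')$ is closed in $A$, so it contains $w$. Thus $O(R_1)=O(R_1')$. By the same argument, agent~1's option set $O'(R_2)$ depends only on the peak of $R_2$ when there is one.

Now fix $p\in A$, choose $R_2$ with peak $p$, and put $s=h(R_1,R_2)$. Lemma~\ref{lem:promote}(b) gives a preference $R_1^*$ with peak $a$ that sharpens $R_1$ at $s$. Since $s$ is a top of $R_1$ on $O'(R_2)$, it is the unique top of $R_1^*$ there. Consequently $h(R_1^*,R_2')=s$ for every $R_2'$ with peak $p$. Each such $R_2'$ then weakly prefers $s$ to every $z\in O(R_1^*)=O(R_1)$. Lemma~\ref{lem:between}(b) gives $s\in[p,z]$, so $s$ is the gate of $p$.
\end{proof}

\begin{lemma}\label{lem:gated}
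Let $f$ be strategy-proof with range $A$. If all reports other than $R_i$ have peaks on $A$, then agent $i$'s option set is gated in $A$.
\end{lemma}

\begin{proof}
We may take $i=n$. For $0\leq j\leq n-1$, let $A_j$ be the set of outcomes attainable when $R_1,\ldots,R_j$ are fixed. We show by induction that $A_j$ is gated in $A$. This is clear for $A_0=A$.

Suppose $A_{j-1}$ is gated, and define
\[
 h(R_j',R)=f(R_1,\ldots,R_{j-1},R_j',R,\ldots,R).
\]
By Lemma~\ref{lem:range}, $h$ is strategy-proof, its range is $A_{j-1}$, and its second agent's option set against $R_j$ is $A_j$. The preference $R_j$ has a peak on $A_{j-1}$, namely the gate of its peak on $A$. Lemma~\ref{lem:two} shows that $A_j$ is gated in $A_{j-1}$.

For $p\in A$, let $p'$ be its gate in $A_{j-1}$, and let $p''$ be the gate of $p'$ in $A_j$. If $z\in A_j$, then $p'\geq\lambda p+(1-\lambda)z$ and $p''\geq\mu p'+(1-\mu)z$ for some $\lambda,\mu\in[0,1]$. Substitution gives $p''\in[p,z]$. Thus $A_j$ is gated in $A$.
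\end{proof}

At a profile in which every report has a peak, the outcome is therefore the gate of agent $i$'s peak in her option set. It does not change when she changes her preference but keeps her peak. This holds for every $i$, so there is a \emph{peak map} $g:A^n\to A$ that gives the outcome at all such profiles. Lemma~\ref{lem:range} gives $g(a,\ldots,a)=a$.

\subsection{Votes on branches}\label{subsec:votes}

Say that a map $g:A^n\to A$ \emph{votes on branches} if every branch $B$ has a committee $\cW_B$ such that
\begin{equation}\label{eq:branch}
 g(p)\in B\quad\Longleftrightarrow\quad\{i:p_i\in B\}\in\cW_B.
\end{equation}
We use the following facts, proved in Appendix~\ref{app:paths}.

\begin{lemma}\label{lem:branches}
Let $A$ be admissible.
\begin{itemize}
\item[(a)] For distinct $s,t\in A$, we have $B_s(t)\cup B_t(s)=A$.
\item[(b)] A branch contains the path between any two of its points. So does the complement of a branch.
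\item[(c)] If $\pi$ is the gate map of a gated set and $\pi(p)\neq\pi(r)$, then $\pi(p)\in\pth pr$.
\item[(d)] Every branch is open in $A$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:vote}
If $f$ is strategy-proof with range $A$, its peak map $g$ votes on branches. At every profile $R$, we have $f(R)=g(p)$ for some tops $p_i$ of $R_i$ on $A$. Conversely, let $A$ be admissible and let $g:A^n\to A$ vote on branches. For every selection $\tau$ of tops, the map $R\mapsto g(\tau(R_1),\ldots,\tau(R_n))$ is strategy-proof and has range $A$.
\end{lemma}

\begin{proof}
Fix a branch $B$, an agent, and the other agents' reports, all with peaks. Let $\pi$ be the gate map of her option set. Suppose that $\pi(a)\in B$ and $\pi(a')\notin B$. Since a gate is its own gate, Lemma~\ref{lem:branches}(c) gives
\[
 \pi(a)\in\pth a{\pi(a')},\qquad \pi(a')\in\pth{a'}{\pi(a)}.
\]
By Lemma~\ref{lem:branches}(b), the first inclusion forces $a\in B$ and the second forces $a'\notin B$. A change of one peak can thus move the outcome out of $B$ only if that peak itself leaves $B$. It follows that the event $g(p)\in B$ depends only on $\{i:p_i\in B\}$ and is preserved when this set grows. Unanimous profiles show that $N$ wins and $\varnothing$ loses. This proves \eqref{eq:branch}.

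At an arbitrary profile $R$, put $s=f(R)$. Let $p_i=s$ if $s$ is a top of $R_i$, and let $p_i$ be any top otherwise. Using Lemma~\ref{lem:promote}(b), replace each $R_i$ in turn by a sharpening at $s$ with peak $p_i$. The outcome remains $s$, so $s=g(p)$.

For the converse, let $s$ be the truthful outcome, and let agent $i$, with selected top $p_i$, obtain $t\neq s$ by a deviation. Put $B=B_s(t)$. If $p_i\in B$, the deviation cannot enlarge the set of agents with tops in $B$, so \eqref{eq:branch} would give $s\in B$. Hence $p_i\notin B$, and $s\in[p_i,t]$. Lemma~\ref{lem:between}(a) gives $s\,R_i\,t$.

Finally, $g(a,\ldots,a)=a$. Otherwise the outcome $s$ would have to lie in $B_s(a)$, which all agents support. Every point of $A$ is a peak, so the range is $A$.
\end{proof}

\subsection{Recovering the committee system}\label{subsec:system}

Fix a root $o$, and let $U(s)=\{p\in A:s\preceq p\}$. Thus $U(o)=A$, and $U(s)=A\setminus B_s(o)$ for $s\neq o$. The next lemma is also proved in Appendix~\ref{app:paths}.

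\begin{lemma}\label{lem:order}
Let $A$ be admissible.
\begin{itemize}
\item[(a)] The relation $\preceq$ is a partial order with least element $o$. If $s\prec t$, then $U(t)\subseteq B_s(t)$. If $s$ and $t$ are incomparable, then $U(s)\cap U(t)=\varnothing$.
\item[(b)] A nonempty chain $C$ with an upper bound has a supremum $z$, so that $U(z)=\bigcap_{s\in C}U(s)$. Any two points have a greatest lower bound.
\item[(c)] The paths $\pth os$, $\pth ot$, and $\pth st$ have a common point if and only if $s\wedge t\in\pth st$.
\end{itemize}
\end{lemma}

We first identify the restriction imposed by three points whose paths do not meet. Its last step is the familiar argument that a minimal decisive coalition is a singleton.

\begin{lemma}\label{lem:three}
Let $g$ vote on branches, and suppose that the three paths determined by $a_1,a_2,a_3\in A$ have no common point. There is a point $m_1\in\pth{a_1}{a_2}\cap\pth{a_1}{a_3}$ such that $a_2$ and $a_3$ lie in one branch $B_1$ at $m_1$, and $N\setminus\{d\}\notin\cW_{B_1}$ for some agent $d$.
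\end{lemma}

\begin{proof}
The three points are distinct. For $\{i,j,l\}=\{1,2,3\}$, put $L_i=\pth{a_i}{a_j}\cap\pth{a_i}{a_l}$. By Lemma~\ref{lem:order}(b) with root $a_i$, we have $L_i=\pth{a_i}{m_i}$ for some $m_i\in L_i$. By assumption $m_i\notin\pth{a_j}{a_l}$, so $a_j$ and $a_l$ lie in one branch $B_i$ at $m_i$. Its complement $H_i$ contains $a_i$ and $m_i$. Lemma~\ref{lem:branches}(b) gives
\[
 L_i\subseteq H_i,\qquad L_j\cup L_l\subseteq\pth{a_j}{a_l}\subseteq B_i.
\]

Consider a profile with entries in $\{a_1,a_2,a_3\}$ and outcome $s$. The three points cannot lie in one branch at $s$, because that branch would win unanimously. Either $s$ equals some $a_i$, or it separates some $a_i$ from both of the others. In both cases $s\in L_i$. Hence $s$ belongs to exactly one of $H_1,H_2,H_3$.

Let $\mathcal V_i=\{S:N\setminus S\notin\cW_{B_i}\}$, which is a committee. We have shown that, for every ordered partition $(S_1,S_2,S_3)$ of $N$ with possibly empty parts, exactly one $i$ has $S_i\in\mathcal V_i$. Taking one part empty gives
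\[
 S\in\mathcal V_i\quad\Longleftrightarrow\quad N\setminus S\notin\mathcal V_j
 \qquad(i\neq j).
\]
The three committees therefore coincide. Let $S$ be a minimal member. If $S$ could be split into two nonempty parts, these parts and $N\setminus S$ would form a partition with no winner. Thus $S=\{d\}$.
\end{proof}

\begin{lemma}\label{lem:system}
In a committee system, every profile has a greatest accepted point, and the resulting map votes on branches. Conversely, for any root, every map that votes on branches arises from a committee system.
\end{lemma}

\begin{proof}
Consider a committee system and a profile $p$. By (C1), every point below an accepted point is accepted. Incomparable points have disjoint sets of supporters, so (C2) shows that the accepted points form a chain. Let $C$ be this chain without $o$, and assume it is nonempty. The set of supporters shrinks along $C$, so it equals a fixed nonempty set $S$ on a tail of $C$. Thus $C$ has an upper bound and a supremum $z$, whose set of supporters is $S$. By (C1), $S\in\cW(s)$ for every $s\in C$, and hence $S\in\cW(z)$. The point $g(p)=z$ is the greatest accepted point.

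For $s\neq o$, we have $g(p)\in U(s)$ exactly when $s$ is accepted. This gives \eqref{eq:branch} for every branch that contains $o$. Let $B$ be a branch at $m$ that does not contain $o$. By Lemma~\ref{lem:order}(a), each $t\in B$ satisfies $m\prec t$ and $U(t)\subseteq B$, and each $r$ with $m\prec r\preceq t$ belongs to $B$. The greatest lower bound of two points of $B$ therefore lies in $B\cup\{m\}$.

Suppose first that it always lies in $B$. Put $\cW_B=\bigcup_{t\in B}\cW(t)$ and $S=\{i:p_i\in B\}$. If $g(p)\in B$, its supporters belong to $S$, so $S\in\cW_B$. Conversely, let $S\in\cW(t)$ with $t\in B$. The greatest lower bound $r$ of $t$ and all $p_i$ with $i\in S$ lies in $B$. It is supported by $S\in\cW(t)\subseteq\cW(r)$. Hence $g(p)\in U(r)\subseteq B$.

Suppose instead that $s_1\wedge s_2=m$ for some $s_1,s_2\in B$. Since $m\notin\pth{s_1}{s_2}$, condition (C3) gives points $r_j\in B$ with $r_j\preceq s_j$ whose committees contain singletons. These points are incomparable, so by (C2) the singletons coincide. Call their member $d$. Every $t\in B$ has $t\wedge s_j=m$ for some $j$. Otherwise $t\wedge s_1$ and $t\wedge s_2$ would be comparable points of $B$, and the smaller would lie below $s_1\wedge s_2$. For this $j$, the point $t$ is incomparable with $r_j$, so every coalition in $\cW(t)$ contains $d$. Also, (C3) gives an $r\in B$ with $r\preceq t$ and a winning singleton, which is $\{d\}$ by (C2). The first fact, with $t=g(p)$, shows that $g(p)\in B$ implies $p_d\in B$. The second, with $t=p_d$, gives the reverse implication. This completes the proof of \eqref{eq:branch}.

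Now let $g$ vote on branches, and define
\[
 \cW(s)=\{S:N\setminus S\notin\cW_{B_s(o)}\}.
\]
A point $s$ is then accepted exactly when $s\preceq g(p)$. For (C1), let a coalition report $z=\sup C$ and let the others report $o$, and use $U(z)=\bigcap_{s\in C}U(s)$. For (C2), disjoint winning coalitions reporting $s$ and $t$ would place the outcome in $U(s)\cap U(t)=\varnothing$.

For (C3), suppose that $s\wedge t\notin\pth st$. By Lemma~\ref{lem:order}(c), Lemma~\ref{lem:three} applies to $(a_1,a_2,a_3)=(s,t,o)$. Its point $r=m_1$ satisfies $r\preceq s$, and $t\in B_r(o)$ shows that $r\not\preceq t$. The points $r$ and $s\wedge t$ are comparable, so $s\wedge t\prec r$. The lemma gives $\{d\}\in\cW(r)$.
\end{proof}

\subsection{Completing the proofs}\label{subsec:complete}

\begin{proof}[Proof of Theorem~\ref{thm:committees}]
The rule shares costs equally by Theorem~\ref{thm:shares}, and its range is admissible by Lemma~\ref{lem:range}. Lemmas~\ref{lem:vote} and~\ref{lem:system} show that it is based on a committee system. Conversely, the same two lemmas show that a committee system with fixed tie-breaking is strategy-proof and has range $A$. All agents receive the same project, so equal treatment and the budget equation hold.
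\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:anonymous}]
Anonymity implies equal treatment, so Theorem~\ref{thm:committees} applies with any root $o$. Let a coalition $S$ report one preference with peak $s\neq o$, and let the others report one preference with peak $o$. The outcome lies in $U(s)$ exactly when $S\in\cW(s)$. By anonymity this depends only on $|S|$, so $\cW(s)$ is given by a quota.

If $s\wedge t\notin\pth st$, then (C3), applied in both orders, gives two incomparable points with quota one. This contradicts (C2), since $n\geq2$. Thus $s\wedge t\in\pth st$ for all $s$ and $t$ and every root. By Lemma~\ref{lem:order}(c), the range is a tree.

Conversely, a quota system with fixed tie-breaking is strategy-proof by Theorem~\ref{thm:committees}. Its outcome is unchanged by a permutation of the reports.
\end{proof}

\section{Conclusion}\label{sec:concl}

With a balanced budget and equal treatment, payments give a group no additional way to elicit preferences for public goods. Costs are divided equally and the decision is made by voting, however many goods there are. Anonymous voting requires the projects to be arranged in a tree. The curvature of the cost determines how far this tree can depart from a straight line.

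Theorem~\ref{thm:shares} applies to smooth and to quasi-linear domains, while our description of the vote uses kinks and income effects. We have not determined which further voting rules become available on those smaller domains when the cost is nonlinear.

\appendix

\section{Constructing preferences}\label{app:preferences}

Fix $R\in\cR$ and $w\in Z\setminus\{0\}$. We use the distance function of \citet{shephard53},
\[
 \psi(z)=\sup\bigl(\{0\}\cup\{t>0:(z/t)\,R\,w\}\bigr),
 \qquad z\in\R^{k+1}_+.
\]
It is finite because $w\,P\,0$. For $t>0$, continuity and monotonicity of $R$ give
\[
 \psi(z)\geq t\iff(z/t)\,R\,w,
 \qquad
 \psi(z)>t\iff(z/t)\,P\,w.
\]
Thus $\psi$ is continuous and nondecreasing, $\psi(w)=1$, and $\psi(z)>1$ exactly when $z\,P\,w$. The function is homogeneous of degree one. Convexity and monotonicity of $R$ make it superadditive, and hence concave.

\begin{proof}[Proof of Lemma~\ref{lem:kink}]
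For (a), put
\[
 \varphi(t)=\min\{\theta(1-e^{-t}),\,1-e^{-t}\},
 \qquad
 \kappa_{w,\theta}(z)=\sum_{j=1}^{k+1}\varphi(z_j-w_j).
\]
The function $\varphi$ is strictly increasing and strictly concave. It satisfies $\varphi(t)\leq\theta t$ for $t\geq0$ and $\varphi(t)\leq t$ for $t\leq0$. Hence $\kappa_{w,\theta}(z)\leq\theta|(z-w)^+|-|(z-w)^-|$.

Part (b) is immediate when $w=0$. Otherwise let $\mu$ be the smallest positive coordinate of $w$. Put $L=(k+1)M$ and
\[
 \rho=\min_j\frac{\psi(w+Le_j)-1}{L}>0,
\]
where $e_j$ is the $j$th unit vector. Choose $\theta<\rho\mu/(1+\rho L)$. Let $z\in Z$ be such that $d=z-w$ is a nonzero element of $K_\theta$. Then $0<|d^+|\leq L$, and concavity gives $\psi(w+d^+)\geq1+\rho|d^+|$. Put $\sigma=|d^-|/\mu$, so that $\sigma\leq\theta|d^+|/\mu<1$. Since $d^-$ vanishes wherever $w$ does, $d^-\leq\sigma w$. Therefore $z\geq(1-\sigma)(w+d^+)$, and
\[
 \psi(z)\geq(1-\sigma)(1+\rho|d^+|)
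 \geq1+\Bigl(\rho-\frac{\theta(1+\rho L)}{\mu}\Bigr)|d^+|>1.
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:promote}]
For (a), take a classical utility $v$ with peak $a$ on $A$ and $v(a)=0$. Choose $\eta>0$ so small that $u(a)+\eta v>t$ throughout $Z$, and put
\[
 \tilde u=\min\{u,\ u(a)+\eta v\}.
\]
A minimum of two classical utilities is classical. We have $\tilde u(a)=u(a)$, while $\tilde u<u(a)$ elsewhere on $A$. The choice of $\eta$ gives $\min\{\tilde u,t\}=\min\{u,t\}$ on $Z$.

For (b), suppose first that $a=w$. For small $\theta$, the utility $\kappa_{w,\theta}$ sharpens both $R$ and a preference with peak $w$, so it has peak $w$ itself.

Now suppose that $a\,P\,w$. Then $w\neq0$, since $a$ does not dominate $w$. Choose $\theta$ so that $\kappa_{w,\theta}$ sharpens $R$ at $w$, and put
\[
 u=\psi-1+\varepsilon\kappa_{w,\theta}.
\]
This is a classical utility with $u(w)=0$, and $u(a)>0$ for small $\varepsilon>0$. If $z\in Z\setminus\{w\}$ and $u(z)\geq0$, then $\psi(z)>1$ or $\kappa_{w,\theta}(z)\geq0$. In either case $z\,P\,w$. Apply (a) with $0<t<u(a)$. The resulting utility has peak $a$ and the same upper contour set as $u$ at $w$ within $Z$.
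\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:between}]
Let $b\geq\lambda a+(1-\lambda)z$. If $a\,R\,z$, convexity and monotonicity give $b\,R\,z$. If $b\neq z$, then $\lambda>0$, because $b$ does not dominate $z$. In that case $a\,P\,z$ gives $b\,P\,z$. This proves (a).

For (b), the point $b$ lies outside the closed convex set $\operatorname{conv}\{a,z\}+\R^{k+1}_+$. Some linear function with nonnegative coefficients is therefore smaller at $b$ than at both $a$ and $z$. Adding a small multiple of $\kappa_{a,1}$ gives a classical utility $u$ and a level $t$ with $u(b)<t<\min\{u(a),u(z)\}$. Lemma~\ref{lem:promote}(a) gives a utility with peak $a$ and $\tilde u(b)<t\leq\tilde u(z)$.

For (c), suppose that $b\neq z$. By symmetry we may assume $z\neq a$. For a preference with peak $a$, part (a) gives both $b\,P\,z$ and $z\,R\,b$, which is impossible.
\end{proof}

\section{The geometry of admissible sets}\label{app:geometry}

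\subsection{Branches and paths}\label{app:paths}

\begin{proof}[Proof of Lemma~\ref{lem:branches}]
For (a), let $p\notin B_s(t)$. If $p=s$, then $p\in B_t(s)$. Otherwise $p\neq t$ and $s\in[p,t]$. Lemma~\ref{lem:between}(c) gives $t\notin[p,s]$, so $p$ and $s$ are joined by an edge at $t$. Again $p\in B_t(s)$.

For (b), let $B$ be a branch at $s$, and let $t$ separate $p$ and $r$. Suppose that $p,r\in B$ and $t\notin B$. Then $t\neq s$, and $B$ is disjoint from $B_s(t)$. By (a), $p,r\in B_t(s)$, a contradiction. Suppose next that $p,r\notin B$ and $t\in B$. Then $B=B_s(t)$, and (a) gives the same contradiction.

For (c), put $s=\pi(p)$. Take any $p'$ with $\pi(p')=s$ and any $r'$ with $\pi(r')=t\neq s$. The gate property gives
\[
 s\geq\lambda p'+(1-\lambda)t,\qquad t\geq\mu r'+(1-\mu)s
\]
for some $\lambda,\mu\in[0,1]$. Here $\lambda>0$, since $s$ does not dominate $t$. Substitution yields
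\[
 \bigl(\lambda+(1-\lambda)\mu\bigr)s\geq\lambda p'+(1-\lambda)\mu r',
\]
so $s\in[p',r']$. No edge at $s$ joins a point with gate $s$ to a point with another gate. Hence $s=p$ or $s$ separates $p$ from $r$.

For (d), let $p\neq s$. If $s\in[p,p_j]$ for a sequence $p_j\to p$, then $s\geq p$, which is impossible. All points of $A$ close enough to $p$ therefore lie in $B_s(p)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:order}]
For (a), let $s\preceq t$ and $s\neq t$. Then $t\neq o$, and $o\notin B_s(t)$. Lemma~\ref{lem:branches}(a) gives $o\in B_t(s)$, and hence
\[
 U(t)=A\setminus B_t(s)\subseteq B_s(t)\subseteq U(s)\setminus\{s\}.
\]
This proves transitivity and antisymmetry. If $s$ and $t$ are incomparable, then $B_s(t)=B_s(o)$ and $B_t(s)=B_t(o)$. These branches cover $A$, so their complements $U(s)$ and $U(t)$ are disjoint. In particular, the points below a given point form a chain.

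For (b), let $V=\bigcap_{s\in C}U(s)$ be the nonempty set of upper bounds of $C$. There is nothing to prove if $C$ has a greatest element. Otherwise remove $o$ from $C$ if it is present, and note that $o\notin V$. The closures of the tails of $C$ are nested compact subsets of $Z$. Let $z$ belong to all of them. If $p\in A\setminus V$ and $r\in V$, then every $t$ in some tail has $p\notin U(t)$ and $r\in U(t)$, so $t\in[p,r]$. Passing to the limit shows that
\begin{equation}\label{eq:limit}
 \text{$z$ dominates a mixture of $p$ and $r$ whenever $p\in A\setminus V$ and $r\in V$.}
\end{equation}

We claim that $z\in A$. Suppose not, and fix $r_0\in V$. By admissibility and Lemma~\ref{lem:kink}(b), there is a $\theta\in(0,1]$ such that, for $r\in\{o,r_0\}$, no other point of $A$ lies in $r+K_\theta$. Since $z$ is a limit of points of $A\setminus\{r\}$,
\begin{equation}\label{eq:outside}
 |(z-r)^-|\geq\theta|(z-r)^+|\qquad\text{for }r\in\{o,r_0\}.
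\end{equation}
Let $p$ be a top of $\kappa_{z,\theta/2}$ on $A$. Continuity gives $\kappa_{z,\theta/2}(p)\geq0$, so $d=p-z$ is a nonzero element of $K_{\theta/2}$. Put $r=o$ if $p\in V$, and $r=r_0$ otherwise. By \eqref{eq:limit}, $z\geq\lambda p+(1-\lambda)r$ for some $\lambda\in[0,1]$. We have $\lambda<1$, since $d$ has a positive coordinate. Thus $z-r\geq\nu d$ with $\nu=\lambda/(1-\lambda)$, and
\[
 |(z-r)^-|\leq\nu|d^-|\leq\tfrac\theta2\nu|d^+|\leq\tfrac\theta2|(z-r)^+|.
\]
Together with \eqref{eq:outside}, this forces $z=r\in A$, a contradiction.

Each $U(s)$ is closed in $A$ by Lemma~\ref{lem:branches}(d) and contains a tail of $C$. Hence $z\in V$ and $U(z)\subseteq V$. By \eqref{eq:limit}, no edge at $z$ joins $A\setminus V$ to $V\setminus\{z\}$. The branch $B_z(o)$ is therefore disjoint from $V$, which gives $V=U(z)$. So $z$ is the supremum. The common lower bounds of two points form a chain containing $o$, and its supremum is their greatest lower bound.

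For (c), the point $s\wedge t$ always lies on the first two paths. Conversely, let $m$ lie on all three, so that $m\preceq s\wedge t$. If $m\prec s\wedge t$, then (a) places both $s$ and $t$ in $B_m(s\wedge t)$, contrary to $m\in\pth st$. Hence $m=s\wedge t$.
\end{proof}

\subsection{Linear and differentiable costs}\label{app:shape}

\begin{proof}[Proof of Corollary~\ref{cor:shape}]
By Theorem~\ref{thm:anonymous}, $A$ is a tree. We first show that no point $m\in A$ has three branches. Let $y$ be the public part of $m$, and put $\nu=(\nabla c(y)/n,1)$. All coordinates of $\nu$ are positive.

In case (a), every project $z$ has $\nu\cdot z=\omega$. A project that dominates a mixture of two others must then equal that mixture. Points in different branches at $m$ lie in opposite directions from $m$, and three directions cannot be pairwise opposite.

In case (b), suppose that $m$ has three branches. Each is open in $A$, and its closure in $A$ adds at most the point $m$. By connectedness, each has $m$ in its closure. Choose a sequence $p^j\to m$ in each of them, with $(p^j-m)/|p^j-m|$ converging to a unit vector. Differentiability makes each of the three limits orthogonal to $\nu$. For two of the sequences, $p^j$ and $r^j$, there are $\lambda_j\in[0,1]$ with
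\[
 \lambda_j(p^j-m)+(1-\lambda_j)(r^j-m)\leq0.
\]
Divide by $\lambda_j|p^j-m|+(1-\lambda_j)|r^j-m|$ and pass to a convergent subsequence. Some mixture of the two limiting directions is then nonpositive. It is orthogonal to $\nu$, so it is zero. Again we obtain three pairwise opposite unit vectors, which is impossible.

Fix a root $o$. Suppose that two points $s,t$ of one branch at $o$ are incomparable. Then $s\wedge t$ separates them, by Lemma~\ref{lem:order}(c). It is therefore different from $o$, and it separates $o$ from both. This gives three branches at $s\wedge t$. Hence each of the at most two branches at $o$ is a chain.

List one branch in decreasing order, then $o$, and then the other branch in increasing order. The root separates the two branches. For any other point $s$, the points farther from the root on its side form $U(s)\setminus\{s\}$, and the points on the other side of $s$ in the list form $B_s(o)$. Thus $s$ separates the earlier points from the later ones. In case (a), the middle point of any three lies on the segment joining the other two, so $A$ lies on a line.
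\end{proof}

\end{document}
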